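# Finite unions of commutative semigroups and a Rédei–Malcev theorem for weakly Noetherian PI monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abu-Ghazalh and Ruškuc asked whether every finite disjoint union of finitely generated commutative semigroups is finitely presented and residually finite. We prove that it is, even without disjointness, as a case of a general structure theorem. Let $S$ be a finitely generated monoid with the ascending chain condition on left and on right ideals. We show that the semigroup algebra of $S$ satisfies a polynomial identity if and only if $S$ has the permutation property, if and only if $S$ embeds in a monoid of row-monomial rational matrices. Every such monoid is finitely presented and residually finite, and has decidable first-order theory and rational growth. The chain condition on one side is not enough.

## 1. Introduction

### Previous results

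Finitely generated commutative semigroups are finitely presented (Rédei [18]) and residually finite (Malcev [13]). Abu-Ghazalh and Ruškuc [1] proved the same for every semigroup that is a finite disjoint union of copies of the free monogenic semigroup. They asked:

> **[1, Question 5.1]** Is every semigroup which is a finite disjoint union of finitely generated commutative semigroups (a) finitely presented, (b) residually finite?

Later work has treated the monogenic case. Abughazalah and Etingof [3] proved that those unions have linear growth, so that their semigroup algebras satisfy a polynomial identity (are *PI*). Abughazalah [2] gave algorithms for their word and membership problems. To our knowledge both parts of Question 5.1 have remained open.

A second line of work concerns Noetherian semigroup algebras $K[S]$. Jespers and Okniński [12] described the submonoids of polycyclic-by-finite groups with Noetherian algebra and proved that they are finitely presented. Anan'in [4] proved that finitely generated right Noetherian PI algebras embed in matrix algebras over commutative rings.

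These results do not reach even the semigroups of [1]. The product of the free monogenic semigroup with the $2\times2$ rectangular band $\{e_{ij}\}$ is a disjoint union of four free monogenic semigroups. In its algebra each element $(n,e_{11})-(n,e_{12})-(n,e_{21})+(n,e_{22})$ spans an ideal, so the ascending chain condition fails even for two-sided ideals.

### New results

We assume neither cancellativity nor any chain condition on $K[S]$.

A monoid is *weakly Noetherian* if it has the ascending chain condition on left ideals and on right ideals. It is *permutable* if there is $n\ge2$ such that every product $s_1\cdots s_n$ is unchanged by some nontrivial permutation of its factors. A *monomial matrix* will mean a square matrix with nonnegative rational entries and at most one nonzero entry in each row.

Let $\mathbb N=\{0,1,\dots\}$, and let $e_1,\dots,e_r$ be the standard basis of $\mathbb N^r$. A *grid* in a monoid $S$ is a map $\pi:\mathbb N^r\to S$, with $r\ge 0$, for which there are *multipliers* $a_k,b_k\in S$ satisfying
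$$\pi(\alpha+e_k)=a_k\,\pi(\alpha)=\pi(\alpha)\,b_k\qquad(\alpha\in\mathbb N^r,\ 1\le k\le r).$$
We call $S$ *gridded* if it is the union of the images of finitely many grids. Every finitely generated commutative submonoid is the image of a grid.

**Theorem A.** *For a finitely generated monoid $S$ and a field $K$ the following are equivalent.*

- (a) *$S$ is gridded.*
- (b) *$S$ is weakly Noetherian and is isomorphic to a monoid of monomial matrices.*
- (c) *$S$ is weakly Noetherian and $K[S]$ is PI.*
- (d) *$S$ is weakly Noetherian and permutable.*

**Theorem B.** *Let $S$ satisfy these conditions. Then:*

1. *$S$ is finitely presented, and every congruence on $S$ is finitely generated.*
2. *$S$ is residually finite.*
3. *$K[S]$ embeds in a matrix algebra over an extension field of $K$.*
4. *The first-order theory of $S$ is decidable.*
5. *The growth series of $S$ is rational for every finite generating set, the growth is polynomial of integer degree, and finitely generated submonoids are undistorted.*

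**Corollary C.** *A semigroup that is a union, disjoint or not, of finitely many finitely generated commutative subsemigroups $T_i$ is finitely presented, residually finite and linear over $\mathbb Q$. Its semigroup algebras are PI, its first-order theory is decidable, and its growth degree is the largest growth degree of the $T_i$.*

Corollary C answers both parts of Question 5.1 and contains the main theorems of [1] and [3]. It also answers [1, Question 5.3] positively: every subsemigroup of a finite union of free monogenic semigroups is finitely presented. Indeed, such a subsemigroup meets each piece in a finitely generated subsemigroup or not at all. We do not address [1, Question 5.2], on noncommutative free semigroups.

Restivo and Reutenauer asked whether permutability of $S$ forces $K[S]$ to be PI. This is false in general [9] and true for linear semigroups [16]. Theorem A proves it for finitely generated weakly Noetherian monoids. Theorem B(5) extends Benson's theorem [5] on virtually abelian groups.

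Sections 3 and 4 prove that gridded monoids are finitely presented and interpretable in Presburger arithmetic. Sections 5 and 6 construct the faithful representation. Section 7 proves (d)⇒(a), which is not needed for Corollary C. Section 8 completes the proofs, and Section 9 shows that both chain conditions are needed.

## 2. Preliminaries

The ascending chain condition on right ideals is equivalent to each of the following statements:

- every infinite sequence has terms $s_j\in s_iS$ with $i<j$;
- every $Z\subseteq S$ lies in $Z_0S$ for some finite $Z_0\subseteq Z$.

Write $\mathbf 1=(1,\dots,1)$. We use five standard facts.

**(F1)** *(Dickson.)* Every subset of $\mathbb N^r$ has finitely many minimal elements, and every infinite sequence has an infinite nondecreasing subsequence. Every downward closed set is a finite union of sets $\alpha+\mathbb N^I$ with $I\subseteq\{1,\dots,r\}$.

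**(F2)** *(Rédei [18].)* Congruences on $\mathbb N^r$ satisfy the ascending chain condition. Hence, for a congruence $\sim$ and $\mu\in\mathbb N^r$, there is $m$ such that $\alpha+n\mu\sim\beta+n\mu$ for some $n$ implies $\alpha+m\mu\sim\beta+m\mu$.

**(F3)** *([10].)* A *linear set* is a set $\xi+\mathbb N\mu_1+\dots+\mathbb N\mu_t$, and the $\mu_k$ are its *periods*. A *semilinear set* is a finite union of linear sets. The semilinear sets are exactly the sets definable in Presburger arithmetic, which is decidable.

**(F4)** *(B. H. Neumann [14].)* If a group is a finite union of cosets of subgroups, then one of these subgroups has finite index.

**(F5)** *(Schützenberger; see [6, §2.4].)* Let $H$ be an $\mathcal H$-class of a monoid. If $ah\in H$ for some $h\in H$, then left multiplication by $a$ permutes $H$. These permutations form a group acting simply transitively on $H$.

### Grids

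A *left grid* or *right grid* is defined like a grid, but only the left, respectively right, multipliers are required. Put $a^\beta=a_1^{\beta_1}\cdots a_r^{\beta_r}$. The multipliers need not commute, but a left grid satisfies $\pi(\alpha+\beta)=a^\beta\pi(\alpha)$, and a right grid satisfies $\pi(\alpha+\beta)=\pi(\alpha)b^\beta$.

A *mixed grid* is a map $\mathbb N^r\to S$ for which each coordinate has a multiplier on at least one side. The kernel of a mixed grid is a congruence on $\mathbb N^r$.

Call a subset of $S$ *small* if it is covered by the images of finitely many grids.

**Lemma 2.1.**

1. *A gridded monoid is finitely generated, and its quotients are gridded. Each infinite sequence in it has terms $s_j\in s_iS\cap Ss_i$ with $i<j$. In particular it is weakly Noetherian.*
2. *In a weakly Noetherian monoid, the image of a left or right grid is small. Consequently, if $Z$ is small, then so are $sZ$ and $Zs$.*
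3. *If $J$ is an ideal and the Rees quotient $S/J$ is gridded, then $S\setminus J$ is small. If $S$ with a zero adjoined is gridded, then so is $S$.*

*Proof.* (1) is immediate from the definition and (F1).

(2) Let $\pi$ be a left grid. We use induction on $r$. For each $k$, the chain condition gives $n_k\ge0$, $q_k\ge1$ and $b_k\in S$ with $\pi((n_k+q_k)e_k)=\pi(n_ke_k)b_k$. Multiplying on the left gives $\pi(\alpha+q_ke_k)=\pi(\alpha)b_k$ whenever $\alpha_k\ge n_k$. So $\beta\mapsto\pi(\alpha+\sum_k\beta_kq_ke_k)$ is a grid for each of the finitely many $\alpha$ with $n_k\le\alpha_k<n_k+q_k$ for all $k$. The rest of $\mathbb N^r$ lies in finitely many hyperplanes $\alpha_k=\text{const}$, to which induction applies. Right grids are dual.

For the last assertion, if $\pi$ is a grid, then $s\pi(\cdot)$ is a right grid and $\pi(\cdot)s$ is a left grid.

(3) For a grid $\pi$ in a monoid with zero, the set $\{\alpha:\pi(\alpha)\ne0\}$ is downward closed. It is therefore a finite union of sets $\alpha+\mathbb N^I$. On each of these, $\pi$ restricts to a grid whose values and multipliers are all nonzero. In both situations this is a grid in $S$. ∎

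### Slices

A set $R\subseteq\mathbb N^r$ is a *slice* if $\xi,\ \xi+\mu,\ \xi+\nu\in R$ implies $\xi+\mu+\nu\in R$, for $\mu,\nu\in\mathbb N^r$. Part (1) below is due to Eilenberg and Schützenberger [8]; we recall a short proof in the manner of Hirshfeld [11]. Part (2) extends [1, Lemma 2.4].

**Lemma 2.2.**

1. *Slices are semilinear. In particular, congruences on $\mathbb N^r$ are semilinear.*
2. *If $\pi$ is a left grid and $\pi'$ is a right grid in any monoid, then $\{(\alpha,\beta):\pi(\alpha)=\pi'(\beta)\}$ is a slice.*

*Proof.* (1) Let $R\neq\emptyset$ be a slice. For $\xi\in R$ the set $M_\xi=\{\mu\in\mathbb N^r:\xi+\mu\in R\}$ is a submonoid, and it increases with $\xi$. Choose $\xi$ so that the upward closure of $M_\xi\setminus\{0\}$ is maximal. Let $P\subseteq M_\xi$ be the finite set of minimal elements of this closure.

If $\xi\le\eta<\zeta$ in $R$, maximality gives $\mu\in P$ with $\eta+\mu\le\zeta$, and we have $\eta+\mu\in R$. Thus $R\cap(\xi+\mathbb N^r)=\xi+\mathbb NP$. The rest of $R$ lies in finitely many hyperplanes, and induction on $r$ applies.

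A congruence is a slice. Indeed, if $\alpha\sim\beta$, $\alpha+\mu\sim\beta+\nu$ and $\alpha+\mu'\sim\beta+\nu'$, then
$$\alpha+\mu+\mu'\sim\beta+\nu+\mu'\sim\alpha+\mu'+\nu\sim\beta+\nu+\nu'.$$

(2) Let $z=\pi(\alpha)=\pi'(\beta)$. The pair $(\alpha+\mu,\beta+\nu)$ is in the set exactly when $a^\mu z=zb^\nu$. If also $a^{\mu'}z=zb^{\nu'}$, then
$$\pi(\alpha+\mu+\mu')=a^\mu a^{\mu'}z=a^\mu zb^{\nu'}=zb^\nu b^{\nu'}=\pi'(\beta+\nu+\nu').\qquad∎$$

### Monomial actions

Suppose $S$ acts on the right on a set $X\cup\{0\}$, fixing $0$. Suppose a finitely generated virtually abelian group also acts, fixing $0$, commuting with $S$, and acting freely on $X$ with finitely many orbits. We then call the action of $S$ *monomial*.

Passing to a subgroup $\mathbb Z^d$ of finite index identifies $X$ with $\mathbb Z^d\times\{1,\dots,m\}$. For given $i$ and $s$, one of two things happens:

- $(g,i)s=0$ for all $g$; or
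- there are $g'$ and $j$ with $(g,i)s=(g+g',j)$ for all $g$.

Embed $\mathbb Z^d$ in the multiplicative group $\mathbb Q_{>0}$ and, in the second case, place $g'$ in position $(i,j)$. This gives a representation of $S$ by monomial matrices with the same kernel as the action. Conversely, every monomial representation of a finitely generated monoid arises in this way.

## 3. Finite presentability

In Sections 3–6, $S$ is covered by grids $\pi_1,\dots,\pi_p$. By adding coordinates with multipliers $1$, we may assume that they all have domain $\mathbb N^r$.

**Proposition 3.1.** *A gridded monoid is finitely presented.*

*Proof.* Let $A$ consist of the elements $\pi_i(0)$ and all the multipliers. We define a monoid $\tilde S$ on generators $A$ by three finite families of relations, all valid in $S$.

First, for each covering grid $\pi_i$, with $y=\pi_i(0)$ and multipliers $a_k,b_k$, impose
$$a_ky=yb_k,\qquad a_ka_ly=a_la_ky .$$
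If $w$ is a word in the $a_k$, then in $\tilde S$ we have $wy=yw'$ for some word $w'$. Hence $a_ka_lwy=a_la_kwy$. It follows that $\tilde\pi_i(\alpha)=a^\alpha y$ is a grid in $\tilde S$ lifting $\pi_i$.

Second, for $x\in A\cup\{1\}$ and all $i,j$, the set
$$R_{ijx}=\{(\alpha,\beta):\pi_i(\alpha)x=\pi_j(\beta)\}$$
is semilinear by Lemma 2.2. Write it as a finite union of linear sets $\xi+\sum_k\mathbb N\mu_k$. Impose $\tilde\pi_i(\alpha)x=\tilde\pi_j(\beta)$ for $(\alpha,\beta)=\xi$ and for each $(\alpha,\beta)=\xi+\mu_k$. By Lemma 2.2(2), applied in $\tilde S$, this equation then holds on all of $R_{ijx}$.

Third, impose one relation $1=\tilde\pi_i(\alpha)$, where $\pi_i(\alpha)=1$ in $S$.

The union of the images of the $\tilde\pi_i$ contains $1$ and is closed under right multiplication by $A$. So it is all of $\tilde S$. The relations for $x=1$ show that $\tilde S\to S$ is injective. ∎

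## 4. Multiplication is semilinear

Call a relation on $S^k\times\mathbb N^l$ *definable* if all its pullbacks under the covering grids are semilinear. By (F3), definable relations are closed under first-order constructions. By Lemma 2.2, equality is definable, and so is the relation $sx=s'$ for each fixed $x\in S$.

**Proposition 4.1.** *The relations $sc^m=s'$ (for fixed $c\in S$) and $ss'=s''$ are definable.*

*Proof.* The map $(\alpha,m)\mapsto\pi_i(\alpha)c^m$ is a mixed grid, so its kernel is semilinear. Hence the following relation is definable:
$$E(s,m,s'):\quad sc^m=s',\text{ and $s,s'$ lie in the image of a common }\pi_i .$$

Consider any sequence $s,sc,\dots,sc^m$. Choose a covering grid containing the first term, and jump to the last term lying in that grid. If this is not the end of the sequence, advance one step and repeat. No grid is used twice. So $sc^m=s'$ is expressed by at most $p$ instances of $E$, separated by single multiplications by $c$. It is therefore definable.

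Finally, $s\,\pi_j(\beta)=s\,\pi_j(0)\,b_1^{\beta_1}\cdots b_r^{\beta_r}$, so multiplication is definable. ∎

**Lemma 4.2.** *For each $c\in S$ there are $L\ge1$ and a finite set $\Delta\subseteq\mathbb N^r$ with the following property. For all $x,y\in S$ and all sufficiently large $m_0$, there are $i$, $\gamma\in\mathbb N^r$ and $\delta\in\Delta$ such that*
$$xc^{Lm}y=\pi_i\bigl(\gamma+(m-m_0)\delta\bigr)\qquad(m\ge m_0).$$

*Proof.* Write each set $\{(\alpha,n,\beta,\gamma):\pi_j(\alpha)c^n\pi_k(\beta)=\pi_i(\gamma)\}$ as a finite union of linear sets. Call a period *special* if it has the form $(0,l,0,\varepsilon)$ with $l>0$. Let $L$ be a common multiple of all these $l$, and let $\Delta$ consist of the vectors $(L/l)\varepsilon$.

Fix $x=\pi_j(\alpha)$ and $y=\pi_k(\beta)$. In a linear set without special periods, $n$ is bounded once $\alpha$ and $\beta$ are fixed. So for large $m_0$, a tuple $(\alpha,Lm_0,\beta,\gamma)$ recording the value of $xc^{Lm_0}y$ lies in a linear set with a special period. Add multiples of that period. ∎

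## 5. Separating one $\mathcal J$-class

**Lemma 5.1.** *If $y\in SysS$, then $y\in ysS$. Dually, if $y\in SsyS$, then $y\in Ssy$.*

*Proof.* Write $y=ayb$ with $b\in sS$. For $k\ge0$ put $y_k=yb^k$ and $y_{-k}=a^ky$. Then
$$y_kb=y_{k+1},\qquad ay_k=y_{k-1}\qquad(k\in\mathbb Z).$$
The chain condition on right ideals gives $k_0\ge0$, $q\ge1$ and $v\in S$ with $y_{-k_0-q}=y_{-k_0}v$. Hence $y_kv=y_{k-q}$ for all $k\le-k_0$. Put $w_n=y_{qn}v^n$. Then
$$a^Nw_n=y_{qn-N}v^n\quad\text{for all }N\geq 0,\qquad a^Nw_n=y_{-N}\quad\text{for }N\ge qn+k_0. \tag{1}$$

There is an infinite set $\Omega$ of indices $n$ for which the $w_n$ lie in the image of a single grid $\pi$. By (1), any two of these elements become equal after left multiplication by a large power of $a$. Apply (F2) to the mixed grid $(N,\beta)\mapsto a^N\pi(\beta)$. It gives $m$ such that $a^mw_n$ is the same for all $n\in\Omega$.

Fix $n_0\in\Omega$ and $N\ge\max(m,qn_0+k_0)$. Then $y_{qn-N}v^n=a^Nw_{n_0}=y_{-N}$ for every $n\in\Omega$. Choosing $n\in\Omega$ with $qn>N$ gives
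$$y=y_{-N}b^N\in y_{qn-N}S\subseteq ybS\subseteq ysS.\qquad∎$$

Let $J$ be a $\mathcal J$-class. By Lemmas 2.1(1) and 5.1, $J$ contains only finitely many $\mathcal H$-classes.

Suppose $x,x'\in J$ are $\mathcal H$-related and $xs\in J$. Then $xs\,\mathcal L\,x's$, so $x's\in J$. Lemma 5.1 gives $xs\,\mathcal R\,x\,\mathcal R\,x'\,\mathcal R\,x's$. Thus $xs\,\mathcal H\,x's$.

Consequently, right multiplication by any element induces a self-map of the finite set $Q=(J/\mathcal H)\cup\{\bot\}$, where $\bot$ stands for $SJS\setminus J$. The same is true of left multiplication.

**Lemma 5.2.** *For an $\mathcal H$-class $H$, there are only finitely many sets $u^{-1}H=\{v\in S:uv\in H\}$ with $u\in S$.*

*Proof.* Let $J$ be the $\mathcal J$-class containing $H$, and let $Q$ be as above. Put
$$P_{ij}=\{(\alpha,\beta):\pi_i(\alpha)\pi_j(\beta)\in H\}.$$
Choose $N_0\ge1$ so that the $N_0$-th power of every self-map of $Q$ is idempotent. Choose a multiple $N$ of $N_0$ that exceeds, by at least $N_0$, every coordinate of every minimal element of every $P_{ij}$.

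We claim that if $\xi_k\ge N$, then $\xi\in P_{ij}$ if and only if $\xi+Ne_k\in P_{ij}$. If either point is in $P_{ij}$, it lies above a minimal element $\xi^\circ$ of $P_{ij}$, and then $\xi\ge\xi^\circ+N_0e_k$. Walk from $\xi^\circ$ to each of the two points, making the steps in direction $k$ last. Steps in a given direction apply a fixed self-map of $Q$. By the choice of $N_0$, both walks end at the same element of $Q$. This proves the claim.

Hence every set $\pi_i(\alpha)^{-1}H$ equals one in which all coordinates of $\alpha$ are less than $2N$. ∎

**Proposition 5.3.** *For every $\mathcal J$-class $J$ of a gridded monoid $S$, there is a monomial representation $\rho$ such that $\rho(h)=\rho(s)$, with $h\in J$ and $s\in S$, implies $h=s$.*

*Proof.* Taking direct sums, it suffices to treat the elements $h$ of one $\mathcal H$-class $H$. Let $\Gamma$ be the group given by (F5).

*The group $\Gamma$ is finitely generated and virtually abelian.* Let $\alpha$ be minimal in $\pi_i^{-1}(H)$, and put $D=\{\delta\in\mathbb N^r:\pi_i(\alpha+\delta)\in H\}$. For $\delta\in D$, left multiplication by $a^\delta$ gives an element $\gamma_\delta\in\Gamma$, and
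$$\gamma_\delta\gamma_{\delta'}\,\pi_i(\alpha)=\pi_i(\alpha+\delta+\delta').$$
So $D$ is a submonoid and $\delta\mapsto\gamma_\delta$ is a homomorphism. It extends to the subgroup of $\mathbb Z^r$ generated by $D$. Its image therefore lies in a finitely generated abelian subgroup $\Gamma_{i,\alpha}$ of $\Gamma$.

The finitely many orbits $\Gamma_{i,\alpha}\,\pi_i(\alpha)$ cover $H$. Thus $\Gamma$ is a finite union of cosets of these subgroups, and (F4) applies.

*The action.* For $u\in S$, let $f_u:u^{-1}H\to H$ be the partial function $v\mapsto uv$. Put
$$X=\{\gamma\circ f_u:\gamma\in\Gamma,\ u\in S,\ u^{-1}H\neq\emptyset\},$$
and let $0$ be the empty function. The monoid $S$ acts on $X\cup\{0\}$ by $(f\cdot s)(v)=f(sv)$, so that $f_u\cdot s=f_{us}$. This action commutes with that of $\Gamma$, which is free on $X$.

Suppose $f_{u_1},f_{u_2},\ldots\in X$ lie in distinct $\Gamma$-orbits. By Lemma 5.2 we may assume that they have the same domain. The chain condition on left ideals gives $u_l=au_k$ with $k<l$. By (F5), $a$ induces some $\gamma\in\Gamma$. Then $f_{u_l}=\gamma\circ f_{u_k}$, a contradiction. So there are finitely many orbits, and the action is monomial.

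If $h\in H$ and $s\in S$ act alike, then $f_h=f_1\cdot h=f_1\cdot s=f_s$. Evaluating at $1$ gives $h=s$. ∎

## 6. A faithful representation

There may be infinitely many $\mathcal J$-classes. To handle a whole grid at once, we enlarge $S$ so that the behaviour of the grid at infinity is recorded in a single $\mathcal J$-class.

**Lemma 6.1.** *Let $\pi:\mathbb N^t\to S$ be a grid. Put $c=a_1\cdots a_t$ and $d=b_1\cdots b_t$. There is a monomial representation $\rho$ such that, for $s\in\operatorname{im}\pi$ and $s'\in S$,*
$$\rho(s)=\rho(s')\ \Longrightarrow\ c^ns=c^ns'\ \text{ and }\ sd^n=s'd^n\ \text{ for all large }n.$$

*Proof.* Take $L$ and $\Delta$ for $c$ from Lemma 4.2. Consider *germs* $[z_m]$ of sequences in $S$, where two sequences are identified if they agree for large $m$. The monoid $M=S\times\mathbb Z$ has commuting left and right actions on germs:
$$(x,k)[z_m]=[xz_{m+k}],\qquad [z_m](x,k)=[z_{m+k}x].$$
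Let $\omega=[c^{Lm}]$ and $B=M\omega M$. Make $\hat S=M\sqcup B\sqcup\{0\}$ a monoid by using these actions and setting $BB=\{0\}$.

We show that $\hat S$ is gridded. The grids $(\alpha,k,k')\mapsto(\pi_i(\alpha),k-k')$ cover $M$. By Lemma 4.2, $B$ is covered by the images of the finitely many maps
$$\Pi_{i,\delta}(\gamma,k)=\bigl[\pi_i(\gamma+(m-k)\delta)\bigr],\qquad(\gamma,k)\in\mathbb N^{r+1},$$
where $1\le i\le p$ and $\delta\in\Delta$. Raising a coordinate of $\gamma$ multiplies this germ, on either side, by the corresponding multiplier of $\pi_i$. Raising $k$ multiplies it, on either side, by $(1,-1)$.

So $\Pi_{i,\delta}^{-1}(B)$ is upward closed. It is a finite union of sets $\xi+\mathbb N^{r+1}$, and on each of them $\Pi_{i,\delta}$ is a grid in $\hat S$. Hence $\hat S$ is gridded.

Identify $s\in S$ with $(s,0)$. Then $\omega\pi(\alpha)=[\pi(\alpha+Lm\mathbf 1)]$. Whenever $Lk\mathbf 1\ge\alpha$, we have
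$$\omega\pi(\alpha)=a^\alpha\cdot\omega\pi(0),\qquad \omega\pi(0)=(a^{Lk\mathbf 1-\alpha},-k)\cdot\omega\pi(\alpha).$$
So all the elements $\omega\pi(\alpha)$ lie in one $\mathcal J$-class of $\hat S$.

Apply Proposition 5.3 to this class and restrict the resulting representation to $S$. If it identifies $s\in\operatorname{im}\pi$ with $s'$, then $\omega s=\omega s'$. Hence $c^ns=c^ns'$ for large $n$.

The same argument, with the germ $[d^{Lm}]$ multiplied on the right, gives a second monomial representation that forces $sd^n=s'd^n$. Take the direct sum. ∎

**Theorem 6.2.** *A gridded monoid has a faithful monomial representation.*

*Proof.* Suppose not. There are countably many monomial representations, and they are closed under finite direct sums. So there are pairs $s_k\ne s_k'$ $(k\ge0)$ such that each monomial representation identifies $s_k$ with $s_k'$ for all large $k$.

Pass to a subsequence in which the $s_k$ lie in one covering grid, the $s'_k$ lie in one covering grid, and every coordinate is either constant or tends to infinity. Freeze the constant coordinates. This gives grids $\pi,\pi'$ with
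$$s_k=\pi(\mu_k),\qquad s_k'=\pi'(\nu_k),$$
where all coordinates of $\mu_k$ and $\nu_k$ tend to infinity.

Let $a_i$ be the left multipliers of $\pi$, and let $c$ be their product. Let $b_j$ be the right multipliers of $\pi'$, and let $d$ be their product. Apply Lemma 6.1 to both grids. After discarding finitely many terms, we have for every $k$
$$c^ns_k=c^ns_k',\qquad s_kd^n=s_k'd^n\qquad\text{for all large }n. \tag{2}$$
Moving the origins of the grids and discarding further terms, we may assume that $\mu_0=0$ and $\nu_0=0$.

Choose $n_0$ with $s_0d^{n_0}=s_0'd^{n_0}$, and define
$$\psi(\mu,\nu)=a^\mu s_0d^{n_0}b^\nu=\pi(\mu)\,d^{n_0}b^\nu=a^\mu\,\pi'(\nu+n_0\mathbf 1).$$
The last two expressions show that $\psi$ is a mixed grid, with left multipliers $a_i$ and right multipliers $b_j$. By (F2) there is $m$ such that left multiplication by every power of $c$ is injective on
$$Z=c^m\operatorname{im}\psi=\{\psi(\mu,\nu):\mu\ge m\mathbf 1\}.$$
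The set $Z$ is closed under left multiplication by the $a_i$ and right multiplication by the $b_j$.

Fix $k$ with $\mu_k\ge m\mathbf 1$ and $\nu_k\ge n_0\mathbf 1$. Then $s_kd^{n_0}\in Z$ and $s_k'\in\operatorname{im}\psi$. Fix $n\ge\max(m,n_0)$ for which (2) holds at $k$. For large $l$, the vectors $\lambda=\mu_l-\mu_k-n\mathbf 1$ and $\kappa=\nu_l-\nu_k-n\mathbf 1$ are nonnegative. Then
$$s_l=a^\lambda c^ns_k=a^\lambda c^ns_k'\in Z,\qquad s_l'=s_k'd^nb^\kappa=s_kd^nb^\kappa\in Z.$$
Now (2) at $l$, together with injectivity on $Z$, gives $s_l=s_l'$. This is a contradiction. ∎

## 7. Permutable weakly Noetherian monoids are gridded

The next lemma is known: see Curzio, Longobardi, Maj and Robinson [7] for groups and Okniński [15] for cancellative semigroups. We include a proof.

**Lemma 7.1.** *If $V$ is a permutable submonoid of a finitely generated group $G=V^{-1}V$, then $G$ is virtually abelian.*

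*Proof.* First, $V$ is not covered by finitely many cosets of subgroups of infinite index. Suppose that $V\subseteq\bigcup_ig_iH_i$ with all $H_i$ of infinite index. (Right cosets are left cosets of conjugates.) Every finite subset of $G$ has a left translate in $V$, so it is covered by one left coset of each $H_i$. By compactness the same holds for $G$, contrary to (F4).

Let $F$ be the normal subgroup of elements whose centraliser has finite index. If $F$ has finite index, then it is finitely generated, so its centre has finite index and we are done. Suppose $F$ has infinite index, and let $n$ be arbitrary.

Choose $x_n,x_{n-1},\dots,x_1\in V$ in turn so that
$$Ax_iC\notin F,\qquad x_iA\ne Bx_iC$$
whenever each of $A,B,C$ is a product of distinct terms from $x_{i+1},\dots,x_n$, with $B$ a nonempty product. The first condition excludes finitely many cosets of $F$. Earlier choices ensure that $B\notin F$, so the second excludes finitely many cosets of centralisers of infinite index. The choice is therefore possible.

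If $x_1\cdots x_n$ equalled a nontrivial rearrangement, cancelling the common prefix would give an equation $x_iA=Bx_iC$. So $V$ is not permutable, a contradiction. ∎

**Theorem 7.2.** *Every finitely generated, weakly Noetherian, permutable monoid is gridded.*

The proof applies ideas from Goldie's theory of prime rings to a minimal counterexample. Step 3 adapts a standard argument for prime PI rings. The monoid $V$ in Step 5 is the nonzero part of what is known as the local divisor at $y$.

*Proof.* Let $S$ be a counterexample. By Lemma 2.1(3), we may adjoin a zero to it.

By Proposition 3.1, a congruence on $S$ with gridded quotient is finitely generated. Zorn's lemma therefore gives a congruence that is maximal among those with non-gridded quotient. The hypotheses pass to quotients. So we may assume that **$S$ has a zero and is not gridded, while every proper quotient of $S$ is gridded.**

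**Step 1. No nonzero left or right ideal is small.**

Suppose $y\ne0$ and $yS$ is small. The ideal $J=SyS$ is a finite union of sets $syS$, so it is small by Lemma 2.1(2). The set $S\setminus J$ is small by Lemma 2.1(3). Then $S$ is gridded, a contradiction. Left ideals are dual.

**Step 2. $S$ acts faithfully, on each side, on every nonzero ideal $J$.**

Let $\theta$ be the kernel of the left action on $J$. If $\theta$ is nontrivial, then $S/\theta$ is gridded. For $0\ne y\in J$, the left ideal $Sy=(S/\theta)y$ is then covered by finitely many left grids, so it is small. This contradicts Step 1. The other side is dual.

In particular $uSv\ne\{0\}$ for all $u,v\ne0$. Finite products and finite intersections of nonzero ideals are therefore nonzero.

**Step 3. Every essential left or right ideal contains a nonzero ideal.**

A left ideal $L$ is *essential* if $L\cap Sx\ne\{0\}$ for all $x\ne0$. Finite intersections of essential left ideals are essential. If $L$ is essential, then so is $(L:z)=\{w:wz\in L\}$ for every $z$.

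Let $L$ be essential, and put
$$\bar L=\{x:Jx\subseteq L\text{ for some nonzero ideal }J\}.$$
This is a left ideal containing $L$. It is finitely generated, so $J_0\bar L\subseteq L$ for some nonzero ideal $J_0$. Hence
$$Jx\subseteq\bar L\text{ for a nonzero ideal }J\ \Longrightarrow\ x\in\bar L. \tag{3}$$
We must show that $1\in\bar L$. Suppose not.

We construct elements $w_1,w_2,\dots$. Write $z_j=w_j\cdots w_1$ and $E_j=\bigcap_{0\le i<j}(\bar L:z_i)$, with $z_0=1$ and $E_0=S$. We require that
$$E_jz_j\not\subseteq\bar L,\qquad w_{j+1}\in E_j .$$
The first requirement holds for $j=0$. Given it for $j$, choose $w\in E_j$ with $wz_j\notin\bar L$. The left ideal $E_{j+1}$ is essential, so $E_{j+1}S$ is a nonzero ideal. By (3) there is $s$ with $E_{j+1}swz_j\not\subseteq\bar L$. Put $w_{j+1}=sw$.

Now $w_n\cdots w_1\notin\bar L$ for every $n$. But a nontrivial rearrangement of this product ends in $w_jz_i$ for some $j\ge i+2$, and so lies in $\bar L$. This contradicts permutability. Right ideals are dual.

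**Step 4. There is $y\neq0$ with the following property.**

> (†) If $ay\ne0$, then left multiplication by $a$ is injective on $yS$. If $yb\ne0$, then right multiplication by $b$ is injective on $Sy$.

A nonzero left ideal is *uniform* if any two nonzero left ideals inside it have nonzero intersection. Uniform left ideals exist. Otherwise repeated splitting would give infinitely many nonzero left ideals with pairwise zero intersections, against the chain condition.

Take a uniform right ideal $R$, a uniform left ideal $L$, and, by Step 2, an element $0\ne y\in RL$. Then $yS$ and $Sy$ are both uniform.

Suppose $ay\ne0$ and $ayb=ayb'$. Since $Sy$ is uniform, the left ideal $(Say:y)$ is essential. Each of its elements $w$ satisfies $wyb=wyb'$. Steps 3 and 2 give $yb=yb'$. The second assertion is dual.

**Step 5. The right action of $S$ on $yS$ embeds in a monomial action.**

Put $Y=yS\setminus\{0\}$ and $V=Y\cap Sy$. For $v=ay\in V$ and $u=yb\in Y$ define
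$$v\circ u=ayb=au=vb .$$
This is independent of the choice of $a$ and $b$, and it lies in $Y$ by (†). It makes $V$ a monoid with identity $y$, acting on $Y$ from the left. Also by (†),
$$v\circ u=v\circ u'\Rightarrow u=u',\qquad v\circ u=v'\circ u\Rightarrow v=v'. \tag{4}$$

Since $(a_1y)\circ\dots\circ(a_ny)=a_1\cdots a_ny$, the monoid $V$ is permutable. It therefore has no free subsemigroup of rank $2$. As $V$ is cancellative, any two of its elements have a common left multiple. By Ore's theorem, $V$ has a group of fractions $G=V^{-1}V$.

Form the usual left $G$-set $X$ of fractions $v^{-1}u$ with $v\in V$ and $u\in Y$. Here $v^{-1}u=v'^{-1}u'$ when $w\circ v=w'\circ v'$ and $w\circ u=w'\circ u'$ for some $w,w'\in V$. By (4), $Y$ embeds in $X$ and $G$ acts freely on $X$.

By (†), $(v\circ u)s=0$ if and only if $us=0$. When these are nonzero, $(v\circ u)s=v\circ(us)$. So the right action of $S$ on $yS$ extends to $X\cup\{0\}$ and commutes with $G$.

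*There are finitely many $G$-orbits.* By the chain condition on left ideals, it suffices to show that $u,u'\in Y$ lie in the same orbit whenever $u'=au$. In that case $ay\ne0$. Choose $s$ with $v=ysay\ne0$. Then $v\in V$ and $ysu'=v\circ u\ne0$. So $v'=ysy$ is nonzero and lies in $V$. We get $v'\circ u'=ysu'=v\circ u$, as required.

*The group $G$ is finitely generated.* Take orbit representatives $x_1=y,x_2,\dots,x_m$. Let $G_0$ be generated by the finitely many $g\in G$ that occur in equations $x_is=gx_j$, with $s$ in a fixed finite generating set of $S$. Then $Y\subseteq\bigcup_jG_0x_j$. Each $v\in V$ satisfies $v\circ x_1=v\in Y$, so $v\in G_0$ by freeness. Hence $G=G_0$.

By Lemma 7.1, $G$ is virtually abelian. So the action of $S$ on $X\cup\{0\}$ is monomial.

**Step 6. The right ideal $yS$ is small.**

Identify $X$ with a finite disjoint union of copies $\mathbb Z^d\times\{i\}$ of $\mathbb Z^d$, as in Section 2. Put
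$$Y_i=\{g:(g,i)\in Y\},\qquad M_i=\{g:(0,i)s=(g,i)\text{ for some }s\in S\}.$$
Then $M_i$ is a submonoid of $\mathbb Z^d$, and $Y_i+M_i\subseteq Y_i$. By the chain condition on right ideals, every $Z\subseteq Y_i$ lies in $Z_0+M_i$ for some finite $Z_0\subseteq Z$.

Suppose $Y_i\neq\emptyset$. By translation, the same statement holds for subsets of $M_i$. So $M_i$ has the ascending chain condition on ideals.

It follows that $M_i$ is finitely generated. Indeed, its units form a subgroup of $\mathbb Z^d$, and its nonunits, if any, form an ideal with finitely many generators. Repeatedly subtracting these generators from an element of $M_i$ strictly enlarges its principal ideal, so the process ends at a unit.

Let $g_1,\dots,g_t$ generate $M_i$. For $g\in Y_i$, the map $\beta\mapsto(g+\sum_k\beta_kg_k,\,i)\in Y$ is a right grid in $S$. Finitely many such right grids cover $Y$. So $yS$ is small by Lemma 2.1(2), contradicting Step 1. ∎

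## 8. Proofs of the main results

**Lemma 8.1.** *If $S$ is a finitely generated monoid of monomial matrices, then $K[S]$ embeds in a matrix algebra over an extension field of $K$.*

*Proof.* View $S$ as acting faithfully on $X\cup\{0\}$, where $X=\mathbb Z^d\times\{1,\dots,m\}$. For $D\subseteq\{1,\dots,m\}$, let $S$ act diagonally on the $K$-vector space with basis $X^D$. A tuple is sent to zero if any of its entries is. This space is a free module of finite rank over the domain $K[(\mathbb Z^d)^D]$, and $S$ acts by module endomorphisms. These finitely many domains embed in a common extension field of $K$. So it suffices to show that the representations are jointly faithful on $K[S]$.

Given a nonzero element of $K[S]$, choose a matrix in its support whose set $D$ of nonzero rows is maximal. Apply the element to the tuple $((0,i))_{i\in D}$. The matrices of the support whose set of nonzero rows is $D$ send it to distinct basis vectors. All other matrices of the support annihilate it. The result is nonzero. ∎

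**Proof of Theorem A.** The implication (a)⇒(b) follows from Lemma 2.1(1) and Theorem 6.2. The implication (b)⇒(c) follows from Lemma 8.1, since matrix algebras over fields are PI.

For (c)⇒(d), a PI algebra satisfies a multilinear identity
$$x_1\cdots x_n=\sum_{\sigma\ne1}\lambda_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}.$$
Substitute elements of $S$ and use their linear independence in $K[S]$.

Finally, (d)⇒(a) is Theorem 7.2. ∎

**Proof of Theorem B.** (1) Apply Proposition 3.1 to $S$ and to its quotients.

(2) By Theorem 6.2, $S$ embeds in some $M_m(\mathbb Z[1/N])$. Two distinct matrices remain distinct modulo a suitable prime not dividing $N$.

(3) This is Lemma 8.1.

(4) Proposition 4.1 interprets $S$ in Presburger arithmetic.

(5) Use a faithful monomial representation. Encode each matrix by its *pattern*, meaning the positions of its nonzero entries, together with the exponent vectors in $\mathbb Z^d$ of those entries.

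For a finite set $A\subseteq S$, a finite automaton computes the pattern of a word over $A$. Once the final pattern is fixed, the exponent vectors and the length of the word are linear functions of the numbers of uses of the transitions. By Parikh's theorem [17], the letter counts of the words in a regular language form a semilinear set. Hence
$$\Lambda_A=\{(\operatorname{code}(s),n): s\text{ is a product of at most $n$ elements of }A\}$$
is semilinear.

By [8], a semilinear set is a finite disjoint union of linear sets with linearly independent periods. Each $n$ occurs in only finitely many points of $\Lambda_A$, so every period has positive last coordinate. If $A$ generates $S$, the generating series of the ball sizes is therefore a finite sum of terms $t^k/\prod_j(1-t^{l_j})$. It is rational. Since the ball sizes are nondecreasing, they are $\Theta(n^{q-1})$, where $q$ is the largest number of periods.

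Now let $T$ be the submonoid generated by a finite set $A'$. The function
$$n\mapsto\max\{|s|_{A'}:s\in T,\ |s|_A\le n\}$$
is first-order definable from $\Lambda_A$ and $\Lambda_{A'}$. Its graph is semilinear, so it is $O(n)$. Thus $T$ is undistorted. ∎

**Proof of Corollary C.** Adjoin a new identity. The resulting monoid is a finite union of finitely generated commutative submonoids, so it is gridded, and Theorems A and B apply. Removing the adjoined identity preserves each of the stated properties. The assertion about the growth degree holds because the $T_i$ are undistorted and cover the semigroup. ∎

## 9. One chain condition is not enough

**Proposition 9.1.** *There is a finitely generated permutable monoid with finitely many right ideals that is neither finitely presented nor residually finite.*

*Proof.* Let $T$ be $\mathbb Z\times\{e,f\}$, with multiplication $(i,g)(j,h)=(i+j,h)$ and an identity adjoined. For $E\subseteq\mathbb Z$, let $X_E$ consist of symbols $x_{i,g}$, where $x_{i,e}$ is identified with $x_{i,f}$ exactly when $i\in E$. Put $S_E=T\sqcup X_E$, with
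$$x_{i,g}(j,h)=x_{i+j,h},\qquad x1=x,\qquad sx=x\quad(s\in S_E,\ x\in X_E).$$
This is a finitely generated monoid with three $\mathcal R$-classes.

It is permutable with $n=5$. If one of $s_3,s_4,s_5$ is in $X_E$, exchange $s_1$ and $s_2$. Otherwise exchange $s_3$ and $s_4$ if $s_5\ne1$, and exchange $s_4$ and $s_5$ if $s_5=1$.

Take $E=\mathbb Z\setminus\{0\}$. The kernel of $S_\emptyset\to S_E$ is the union of a strictly ascending chain of congruences, obtained by exhausting $E$ by finite sets. So $S_E$ is not finitely presented.

Every finite quotient identifies $(q,g)$ with $(0,g)$ for some $q>0$ and both values of $g$. It then identifies both $x_{0,e}$ and $x_{0,f}$ with $x_{q,e}=x_{q,f}$. So $S_E$ is not residually finite. ∎
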